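\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\sfZ}{\underline{\mathbb Z}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Putnam's complex as a quotient of the bar complex]{Homology of Smale spaces:\\ Putnam's complex as a quotient of the bar complex}
\author{Claude}
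\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Proietti and Yamashita that Putnam's homology of a non-wandering Smale space is the integral Crainic--Moerdijk homology of its unstable groupoid.
Putnam's double complex is a quotient of a bar complex of this groupoid, and the prism operator shows that the kernel is acyclic.
In particular, the isomorphism comes from an explicit chain map.
\end{abstract}

\keywords{Smale spaces, groupoid homology, dimension groups, bar complex}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper compares two homology theories for \emph{Smale spaces}, Ruelle's topological model for the basic sets of Axiom~A diffeomorphisms~\cite{Rue04}.

The first theory is due to Putnam~\cite{Put14}.
He covers a Smale space $(X,\phi)$ by two others, $Y$ and $Z$, which are totally disconnected in the unstable and the stable direction respectively.
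The fiber products $\Sigma_{L,M}$ of $L+1$ copies of $Y$ and $M+1$ copies of $Z$ are shifts of finite type, and their dimension groups form a double complex with homology $H^s_\bullet(X,\phi)$.
The second theory is the sheaf homology of \'etale groupoids of Crainic and Moerdijk~\cite{CM00}, applied to the unstable equivalence relation $R^u(X,\phi)$ on a transversal.

Proietti and Yamashita proved that the two theories agree, first when the stable sets are totally disconnected~\cite[Theorem~4.1]{PY23} and then in general~\cite{PY22}.
Our purpose is to give a simpler proof of the general result.
The $K$-theoretic results of~\cite{PY22} are not discussed here.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{thm:A}
For every non-wandering Smale space $(X,\phi)$ and every transversal $T$ of $R^u(X,\phi)$, the \'etale groupoid $G=R^u(X,\phi)|_T$ satisfies
\[
H_k(G,\sfZ)\cong H^s_k(X,\phi)\qquad(k\in\Z).
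\]
\end{theoremA}

The proof in~\cite{PY22} passes through a third object.
A soft resolution of $\sfZ$ is pushed forward, by derived functors, from iterated fiber products of groupoids.
The hyperhomology of the result is the homology of a quadruple complex, which is evaluated in two ways.
The evaluation leading to Putnam's groups uses the vanishing of higher sheaf homology for AF groupoids, applied to quotients by symmetric groups, and a structure theorem for alternating elements of dimension groups.

We instead map one defining complex onto the other.
A simplex of the bar complex is a tuple $(w_0,\dots,w_L)$ of points of $\Sigma_{0,M}$ whose $Z$-coordinates are unstably equivalent.
Allowing each $w_l$ to slide within its own unstable set produces a quotient complex, and this quotient is Putnam's.
To see that the kernel is acyclic, let $\rho$ be a map of the shift $\Sigma_{0,M}$ which keeps the remote past of a sequence and replaces the rest by a standard continuation.
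If the cut is made early enough, $\rho_*$ annihilates any given cycle $c$ of the kernel.
The prism operator $h$ between $\id$ and $\rho$ then gives $c=-\partial hc$, and $hc$ is again in the kernel because $h$ commutes with $\rho_*$.
This observation replaces all the machinery of the preceding paragraph.

Two ingredients come from the earlier proof, and we prove both in full.
Proposition~\ref{prop:bar} is the alternating resolution of~\cite[Section~2.3]{PY22}.
Lemma~\ref{lem:slide} is the transversality of~\cite[Proposition~2.9]{PY23}, where it is also used to identify dimension groups; our relations $Q_L$ are the fiber product groupoids of that paper, of which we need only the zeroth homology.
The prism operator is classical, and is used for ample groupoids in~\cite[Section~3]{Mat12}.
The new step, Proposition~\ref{prop:collapse}, is an analogue of the fact that Hochschild homology can be computed relative to a separable subalgebra~\cite[Section~1.2]{Lod98}.

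Section~\ref{sec:prelim} collects definitions and standard facts.
Section~\ref{sec:bar} contains the homological arguments, which involve no dynamics.
They are applied to Smale spaces in Section~\ref{sec:comparison}.

\section{Preliminaries}\label{sec:prelim}

Spaces are locally compact, Hausdorff and locally metrizable, but need not be second countable.
We write $C_c(W)$ for the group of compactly supported locally constant functions $W\to\Z$.
It is covariant for local homeomorphisms, by summation over fibers, and contravariant for proper maps.
If a symmetric group acts on an abelian group $C$, we write $C_A$ for the subgroup of \emph{alternating} elements, those with $\alpha c=\sgn(\alpha)c$ for every permutation $\alpha$.

\subsection{\'Etale equivalence relations}

An \emph{\'etale relation} on $W$ is an equivalence relation $R$ with a groupoid topology for which $r(w,w')=w$ and $s(w,w')=w'$ are local homeomorphisms.
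Its nerve $R^{(L)}$ consists of the tuples $(w_0,\dots,w_L)$ of equivalent points, topologized as an iterated fiber product of $R$.
The face map $d_l$ omits $w_l$, and $\partial=\sum_l(-1)^ld_{l*}$ makes $C_c(R^{(\bullet)})$ a chain complex.
We compare topologies by the following elementary fact.
\begin{itemize}
\item[(E)] If $u$ is continuous and both $v$ and $v\circ u$ are local homeomorphisms, then $u$ is a local homeomorphism. If $u$ is also injective, it is an open embedding.
\end{itemize}

A \emph{holonomy} of $R$ is a map $\gamma$ from an open subset of $W$ to $W$ such that $w\mapsto(\gamma w,w)$ is a continuous map into $R$.
It is a local homeomorphism, not necessarily injective.
For totally disconnected $W$ put
\[
K(R)=(r_*-s_*)C_c(R),\qquad H_0(R)=C_c(W)/K(R).
\]
If $\gamma$ and $\gamma'$ are holonomies defined on the support of $c\in C_c(W)$, then
\begin{equation}\label{eq:hol}
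\gamma_*c-\gamma'_*c=(r_*-s_*)(\gamma,\gamma')_*c\in K(R).
\end{equation}

\begin{lemma}\label{lem:full}
If $W$ is totally disconnected and an open set $U\subset W$ meets every class of $R$, then extension by zero induces an isomorphism $H_0(R|_U)\to H_0(R)$.
\end{lemma}

\begin{proof}
Every compact open set admits a holonomy into $U$, obtained by patching finitely many local ones.
Given $c\in C_c(W)$, choose such a holonomy $\gamma$ on $\supp c$.
By~\eqref{eq:hol}, the class of $\gamma_*c$ in $H_0(R|_U)$ is independent of $\gamma$, hence additive in $c$.
It vanishes for $c=(r_*-s_*)b$, since $\gamma_*c=(r_*-s_*)(\gamma\times\gamma)_*b$ when $\gamma$ is defined on $r(\supp b)\cup s(\supp b)$.
The resulting map $H_0(R)\to H_0(R|_U)$ is the required inverse, by~\eqref{eq:hol} with $\gamma'=\id$.
\end{proof}

\subsection{Homology of \'etale groupoids}

Let $\cG$ be an \'etale groupoid whose unit space is covered by open sets of uniformly bounded dimension.
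A sheaf is \emph{c-soft} if its sections over compact sets extend globally.
For any bounded resolution $\sfZ\to F^\bullet$ by c-soft $\cG$-sheaves, $H_\bullet(\cG,\sfZ)$ is the homology of the double complex
\[
\Gamma_c(\cG^{(L)},\tau^*F^M)\qquad(L,M\ge0)
\]
with total degree $L-M$~\cite[Section~3]{CM00}.
Here $\tau$ is the projection to the zeroth vertex, and the face maps act by summation over fibers.
These groups are invariant under Morita equivalence~\cite[Section~4]{CM00}.
In particular, they do not change when $\cG$ is pulled back along a local homeomorphism into its unit space whose image meets every orbit.

\subsection{Smale spaces}\label{sec:smale}

Our conventions are those of~\cite[Chapter~2]{Put14}.
A Smale space is a compact metric space $X$ with a homeomorphism $\phi$ and a continuous bracket $[x,y]$, defined for nearby points, satisfying
\[
[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \phi[x,y]=[\phi x,\phi y]
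\]
where defined.
The maps $\phi$ and $\phi^{-1}$ are required to contract uniformly the respective local sets
\[
X^s(x,\epsilon)=\{y: d(x,y)<\epsilon,\ [y,x]=x\},\qquad X^u(x,\epsilon)=\{y: d(x,y)<\epsilon,\ [x,y]=x\}.
\]
We write $x\sim_uy$ if $d(\phi^{-n}x,\phi^{-n}y)\to0$ as $n\to\infty$.
The classes of this relation $R^u(X,\phi)$ are the \emph{unstable sets}, and \emph{stable sets} are defined with $\phi^n$ instead.
For nearby points, the axioms give
\begin{equation}\label{eq:bracket}
[a,x]\sim_ux,\qquad [a,x]=[a,y]\quad\text{if }y\in X^u(x,\epsilon).
\end{equation}
A \emph{map of Smale spaces} is a continuous equivariant map.
It preserves the brackets of sufficiently close points~\cite[Theorem~2.3.2]{Put14}.

Let $X^s$ be the set $X$ with the topology in which the local stable sets are basic neighborhoods.
It is the disjoint union of the stable sets.
The graphs of the maps
\begin{equation}\label{eq:basic}
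x\mapsto\phi^n[a,\phi^{-n}x]\qquad(a\in X,\ n\ge0),
\end{equation}
over open subsets of $X^s$ on which $\phi^{-n}x$ is close to $a$, are a basis for the usual \'etale topology on the relation $\sim_u$, see~\cite{PS99}.
We denote this \'etale relation on $X^s$ by $\cR(X)$.
As maps of Smale spaces preserve brackets, they induce continuous homomorphisms of these relations.
A compact set $C\subset\cR(X)$ is covered by finitely many basic graphs, so for every $\epsilon>0$ and all large $n$,
\begin{equation}\label{eq:contract}
\phi^{-n}y\in X^u(\phi^{-n}x,\epsilon)\qquad\text{for all }(x,y)\in C.
\end{equation}

Smale spaces are expansive, hence finite dimensional~\cite{Man79}, so the homology of $\cR(X)$ is defined.
As in~\cite{PY22}, a \emph{transversal} is a set $T\subset X$ with an \'etale topology on $G=R^u(X,\phi)|_T$ making it Morita equivalent to the locally compact groupoid $R^u(X,\phi)$.
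Different transversals thus give Morita equivalent groupoids.
For non-wandering $X$, the standard transversals of~\cite{PS99} are open subsets of $X^s$ meeting every unstable set, with $G=\cR(X)|_T$.
Consequently, for every transversal,
\begin{equation}\label{eq:morita}
H_\bullet(G,\sfZ)\cong H_\bullet(\cR(X),\sfZ).
\end{equation}

A map of Smale spaces is \emph{$s$-bijective} if it takes each stable set bijectively onto a stable set, and \emph{$u$-bijective} if it does so for unstable sets.
Maps of either kind are proper on each stable set.
For a $u$-bijective map, the fibers have bounded cardinality and the preimage of a stable set is a finite union of stable sets.
These facts are~\cite[Theorems~2.5.3 and~2.5.4]{Put14}.
Thus, in the stable topologies, $s$-bijective maps are local homeomorphisms and $u$-bijective maps are proper.

\subsection{Homology of Smale spaces}\label{sec:putnam}

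Krieger's dimension group $D^s(\Sigma)$ of a shift of finite type $(\Sigma,\sigma)$ has a generator $[E]$ for each compact open subset $E$ of a stable set~\cite[Section~3.3]{Put14}.
The relations are additivity for disjoint unions, and $[E]=[E']$ whenever, for some $n$, the sets $\sigma^{-n}E$ and $\sigma^{-n}E'$ lie in local stable sets and are carried onto each other by the bracket.
Additivity alone presents $C_c(\Sigma^s)$.
The other relations span $K(\cR(\Sigma))$, because $C_c(\cR(\Sigma))$ is spanned by the indicator functions of compact open graphs of the maps~\eqref{eq:basic}.
The definition therefore reads
\begin{equation}\label{eq:dim}
D^s(\Sigma)=H_0(\cR(\Sigma)).
\end{equation}
An $s$-bijective map acts on these groups by pushforward of functions, and a $u$-bijective map by pullback~\cite[Theorems~3.4.1 and~3.5.1]{Put14}.

An \emph{$s/u$-bijective pair} for $(X,\phi)$ consists of surjective maps of Smale spaces $f\colon(Y,\psi)\to(X,\phi)$ and $g\colon(Z,\zeta)\to(X,\phi)$, where $f$ is $s$-bijective, $g$ is $u$-bijective, and the unstable sets of $Y$ and the stable sets of $Z$ are totally disconnected.
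Every non-wandering Smale space has such a pair~\cite[Theorem~2.6.3]{Put14}.
Let $Y_L$ and $Z_M$ be the fiber powers over $X$ with $L+1$ and $M+1$ factors.
With coordinatewise dynamics and bracket they are Smale spaces, and $\Sigma_{L,M}=Y_L\times_XZ_M$ is a shift of finite type~\cite[Theorem~2.6.6]{Put14}.

The map $d_l$ omitting the $l$-th $Y$-coordinate is $s$-bijective, and the map $\delta_m$ omitting the $m$-th $Z$-coordinate is $u$-bijective.
The group $S_{M+1}$ permutes the $Z$-coordinates.
Putnam's \emph{stable homology} $H^s_\bullet(X,\phi)$ is the homology of the double complex $D^s(\Sigma_{L,M})_A$, with total degree $L-M$ and differential
\begin{equation}\label{eq:diff}
\partial+(-1)^L\delta,\qquad \partial=\sum_l(-1)^ld_{l*},\qquad \delta=\sum_m(-1)^m\delta_m^*.
\end{equation}
This is the complex $C^s_{,\mathcal A}$ of~\cite{Put14}, which is also the one used in the proof in~\cite{PY22}.
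The other versions of the definition give the same groups, see~\cite[Section~5.3]{Put14} and~\cite{Pro20}.

\section{Bar complexes with symmetry}\label{sec:bar}

\subsection{Soft resolution from a finite-to-one map}

Let $\cG$ be an \'etale relation on a space $V$ of locally uniformly bounded dimension.
Let $W_0$ be a totally disconnected $\cG$-space whose anchor map $p_0\colon W_0\to V$ is proper, surjective and at most $N$-to-one.
Write $p_M\colon W_M\to V$ for its $(M+1)$-fold fiber power, and $R_M=\cG\ltimes W_M$ for the orbit relation of the diagonal action.
Then
\[
R_M^{(L)}=\cG^{(L)}\times_VW_M.
\]
The group $S_{M+1}$ permutes the factors of $W_M$, and omitting a factor gives proper maps $\delta_m\colon R_{M+1}^{(L)}\to R_M^{(L)}$.
The squares formed by $\delta_m$ and $d_l$ are cartesian, so $\delta_m^*$ commutes with $d_{l*}$.

\begin{proposition}[cf.~{\cite[Section~2.3]{PY22}}]\label{prop:bar}
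The double complex $C_c(R_M^{(L)})_A$ with differential~\eqref{eq:diff} vanishes for $M\ge N$, and its homology is $H_\bullet(\cG,\sfZ)$.
\end{proposition}

\begin{proof}
Let $F^M$ be the $\cG$-sheaf whose sections over $U$ are the alternating locally constant functions $p_M^{-1}(U)\to\Z$.
Since $p_M$ is proper with finite fibers, the stalk of $F^M$ at $v$ consists of the alternating functions on $p_0^{-1}(v)^{M+1}$.
These vanish on tuples with a repeated entry, so $F^M=0$ for $M\ge N$.
Inserting a fixed point of $p_0^{-1}(v)$ as the first argument contracts the augmented complex of stalks.
Hence $(F^\bullet,\delta)$ resolves $\sfZ$.

A section of $F^M$ over a compact set $C$ is represented by an alternating function $c$ on $p_M^{-1}(U)$, for some open $U\supset C$.
Choose an $S_{M+1}$-invariant compact open set $E$ with $p_M^{-1}(C)\subset E\subset p_M^{-1}(U)$.
Then $1_Ec$ is a global extension, so $F^M$ is c-soft.
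Finally, $\Gamma_c(\cG^{(L)},\tau^*F^M)=C_c(R_M^{(L)})_A$, because $\tau$ is a local homeomorphism and $R_M^{(L)}\to\cG^{(L)}$ is proper.
Summation over the fibers of a face map becomes $d_{l*}$ under this identification.
\end{proof}

\subsection{Collapsing an open subrelation}

Let $R$ be an \'etale relation on a totally disconnected space $W$, and let $Q\subset R$ be an open equivalence relation on $W$.
Suppose that a finite symmetric group $S$ acts on $R$ by automorphisms preserving $Q$.
Coordinatewise equivalence defines a relation on $R^{(L)}$:
\[
Q_L=\{(w_0,\dots,w_L,w'_0,\dots,w'_L)\in R^{(2L+1)}:(w_l,w'_l)\in Q\text{ for all }l\}.
\]
It is \'etale, since it is open in $R^{(2L+1)}$ and its range and source maps are compositions of face maps.

\begin{definition}
An $S$-equivariant holonomy $\rho\colon W\to W$ of $Q$ is called a \emph{collapse}.
We say that $Q$ is \emph{collapsible} if for every compact $C\subset Q$ there is a collapse with $\rho w=\rho w'$ for all $(w,w')\in C$.
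\end{definition}

\begin{proposition}\label{prop:collapse}
Suppose that $Q$ is collapsible.
Then $K(Q_\bullet)$ is an $S$-invariant subcomplex of $C_c(R^{(\bullet)})$, and the chain map
\[
C_c(R^{(\bullet)})_A\to H_0(Q_\bullet)_A
\]
is surjective with acyclic kernel.
\end{proposition}

\begin{proof}
A collapse $\rho$, applied to every coordinate, is a holonomy of $Q_L$.
The induced map $\rho_*$ commutes with $\partial$ and with $S$.
We make two observations.
\begin{itemize}
\item[(a)] If $\rho_*c=0$ for some collapse $\rho$, then $c\in K(Q_L)$.
\item[(b)] Any finitely many elements of $K(Q_L)$ are annihilated by $\rho_*$ for a single collapse $\rho$.
\end{itemize}
The first holds because $c-\rho_*c\in K(Q_L)$ for all $c$, by~\eqref{eq:hol}.
For the second, write the elements as $(r_*-s_*)b_i$ with $b_i\in C_c(Q_L)$.
The pairs $(w_l,w'_l)$ occurring in the supports of the $b_i$ form a compact subset of $Q$.
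A collapse for this set satisfies $\rho r=\rho s$ on each $\supp b_i$, which gives~(b).
By (a) and~(b), $K(Q_\bullet)$ is preserved by $\partial$ and $S$.

Suppose that the class of $c$ in $H_0(Q_L)$ is alternating.
By~(b), some $\rho_*$ annihilates $\alpha c-\sgn(\alpha)c$ for all $\alpha\in S$.
Then $\rho_*c$ is an alternating function in the class of $c$.
This proves surjectivity.

Now let $c\in K(Q_L)_A$ satisfy $\partial c=0$, and choose a collapse with $\rho_*c=0$.
The maps
\[
h_i(w_0,\dots,w_L)=(w_0,\dots,w_i,\rho w_i,\dots,\rho w_L)\qquad(0\le i\le L)
\]
are local homeomorphisms $R^{(L)}\to R^{(L+1)}$ by~(E), and they commute with $S$ and with $\rho$.
The prism operator $h=\sum_i(-1)^ih_{i*}$ satisfies the usual identity $\partial h+h\partial=\rho_*-\id$.
Hence $c=-\partial hc$.
The chain $hc$ is alternating, and it belongs to $K(Q_{L+1})$ by~(a), since $\rho_*hc=h\rho_*c=0$.
\end{proof}

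\section{Comparison of homologies}\label{sec:comparison}

Fix an $s/u$-bijective pair $f\colon Y\to X$, $g\colon Z\to X$.
Let $\cG$ be the pullback of $\cR(X)$ along the surjective local homeomorphism $f\colon Y^s\to X^s$:
\[
\cG=\{(y,y'):f(y)\sim_uf(y')\}.
\]
It has the same homology as $\cR(X)$.
We denote the projections of $\Sigma_{0,M}=Y\times_XZ_M$ by
\[
p\colon\Sigma_{0,M}\to Y,\qquad \pi\colon\Sigma_{0,M}\to Z_M,
\]
and the dynamics on $\Sigma_{0,M}$ and $Z_M$ by $\sigma$ and $\zeta$.
Unstable equivalence in a fiber product is tested coordinatewise, so $p$ and the map $g_M\colon Z_M\to X$ inherit $u$-bijectivity from $g$.

It follows that
\[
\cR(Z_M)\to\cR(X)\times_{X^s}Z_M^s,\qquad (z',z)\mapsto((g_Mz',g_Mz),z),
\]
is a continuous bijection.
Both sides are \'etale over $Z_M^s$, so it is a homeomorphism by~(E).
In other words, $\cR(X)$ acts continuously on $Z_M^s$, coordinate by coordinate, with orbit relation $\cR(Z_M)$.
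Pulling back along $f$, we obtain an action of $\cG$ on $W_M=\Sigma_{0,M}^s$ with anchor map $p$.
The space $W_M$ is the $(M+1)$-fold fiber power of $W_0$ over $Y^s$, and $W_0\to Y^s$ is a base change of $g\colon Z^s\to X^s$.
We are therefore in the setting of Proposition~\ref{prop:bar}.
Here $R_M$ is the pullback of $\cR(Z_M)$ along $\pi$, and
\[
R_M^{(L)}=\{(w_0,\dots,w_L)\in W_M^{L+1}:\pi w_0\sim_u\dots\sim_u\pi w_L\}.
\]

By~(E), $Q=\cR(\Sigma_{0,M})$ is an open subrelation of $R_M$.
It is preserved by $S=S_{M+1}$.
We write $Q_{L,M}$ for the associated relation on $R_M^{(L)}$.

\begin{lemma}\label{lem:collapsible}
The relation $\cR(\Sigma_{0,M})$ is collapsible.
\end{lemma}

\begin{proof}
Present $\Sigma_{0,M}$ as the edge shift of a graph, and partition it into central cylinder sets.
If the cylinders are long enough, then on each of them the bracket is defined, takes values in the same cylinder, and is preserved by $p$.
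The common refinement $\cP$ of the $S$-translates of this partition has the same properties, and $S$ permutes its members.

Choose a point in one member of each $S$-orbit in $\cP$, and let $\Lambda$ be the union of the $S$-orbits of these points.
For $P\in\cP$, the set $\Lambda\cap P$ is nonempty and lies in a single $S$-orbit, so $p$ is constant on it.
Define
\[
\rho(w)=[a,w]\qquad(w\in P\in\cP,\ a\in\Lambda\cap P).
\]
As $p$ is injective on unstable sets, $[a,w]$ is the only point unstably equivalent to $w$ with image $[pa,pw]$ in $Y$.
Thus $\rho(w)$ does not depend on the choice of $a$, and consequently $\rho$ is $S$-equivariant.
Each $\rho_n=\sigma^n\rho\sigma^{-n}$ is locally of the form~\eqref{eq:basic}, and hence is a collapse.

Let $C\subset\cR(\Sigma_{0,M})$ be compact, and let $\epsilon$ be smaller than the distance between any two members of $\cP$.
By~\eqref{eq:contract}, for large $n$ and all $(w,w')\in C$, the points $\sigma^{-n}w$ and $\sigma^{-n}w'$ lie in one local unstable set and in one member of $\cP$.
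Then $\rho_nw=\rho_nw'$ by~\eqref{eq:bracket}.
\end{proof}

The tuples with $\pi w_0=\dots=\pi w_L$ form an open subset of $R_M^{(L)}$, because the unit space of $\cR(Z_M)$ is open.
This subset is the $(L+1)$-fold fiber power of $W_M$ over $Z_M^s$, that is, $\Sigma_{L,M}^s$.
The restriction of $Q_{L,M}$ to it is unstable equivalence.
The identity map from $\cR(\Sigma_{L,M})$ to this restriction is continuous, since the coordinate projections to $\Sigma_{0,M}$ are maps of Smale spaces.
By~(E), we have an equality of \'etale relations
\begin{equation}\label{eq:restrict}
Q_{L,M}|_{\Sigma_{L,M}^s}=\cR(\Sigma_{L,M}).
\end{equation}

\begin{lemma}[cf.~{\cite[Proposition~2.9]{PY23}}]\label{lem:slide}
The set $\Sigma^s_{L,M}$ meets every class of $Q_{L,M}$.
\end{lemma}

\begin{proof}
Let $(w_0,\dots,w_L)\in R_M^{(L)}$.
Choose $n_j\to\infty$ such that each sequence $\sigma^{-n_j}w_l$ has a limit $a_l$ in the compact metric space $\Sigma_{0,M}$.
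The points $\pi w_l$ are unstably equivalent, so the $\pi a_l$ all equal one point $b$.
For large $n=n_j$, put $w'_l=\sigma^n[a_l,\sigma^{-n}w_l]$.
Then $w'_l\sim_uw_l$, and
\[
\pi w'_l=\zeta^n[b,\zeta^{-n}\pi w_l]
\]
is independent of $l$ by~\eqref{eq:contract} and~\eqref{eq:bracket}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\phi)$ be a non-wandering Smale space, and let $G=R^u(X,\phi)|_T$ for a transversal $T$.
There is a surjective map of double complexes
\[
\theta\colon C_c(R_M^{(L)})_A\to D^s(\Sigma_{L,M})_A
\]
which induces isomorphisms $H_k(G,\sfZ)\cong H^s_k(X,\phi)$ for all $k\in\Z$.
\end{theorem}

\begin{proof}
By~\eqref{eq:dim}, \eqref{eq:restrict} and Lemmas~\ref{lem:full} and~\ref{lem:slide}, the inclusion $C_c(\Sigma^s_{L,M})\subset C_c(R_M^{(L)})$ induces an $S_{M+1}$-equivariant isomorphism
\begin{equation}\label{eq:quotient}
D^s(\Sigma_{L,M})\cong C_c(R_M^{(L)})/K(Q_{L,M}).
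\end{equation}

We check that this is an isomorphism of double complexes.
For $(w,w')\in R_M$ we have
\[
w\sim_uw'\iff pw\sim_upw',\qquad\quad \pi w=\pi w'\iff f(pw)=f(pw'),
\]
the second because $g_M$ is injective on unstable sets.
So the conditions defining $Q_{L,M}\subset R_M^{(2L+1)}$ and $\Sigma^s_{L,M}\subset R_M^{(L)}$ involve only the $Y$-coordinates, and
\[
\delta_m^{-1}(Q_{L,M})=Q_{L,M+1},\qquad \delta_m^{-1}(\Sigma^s_{L,M})=\Sigma^s_{L,M+1}.
\]
Since $\delta_m^*$ commutes with all $d_{l*}$, it commutes with $r_*$ and $s_*$.
The first equality then shows that $\delta$ preserves the groups $K(Q_{L,M})$.
So does $\partial$, by Lemma~\ref{lem:collapsible} and Proposition~\ref{prop:collapse}.
By the second equality, the groups $C_c(\Sigma^s_{L,M})$ are preserved by the $\delta_m^*$, as they are by the $d_{l*}$.
On these groups the two families of operators are the pullbacks and pushforwards that define Putnam's differential.
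Thus~\eqref{eq:quotient} respects both differentials.

Let $\theta$ be the resulting quotient map, restricted to alternating elements.
By Lemma~\ref{lem:collapsible} and Proposition~\ref{prop:collapse}, it is surjective, and for each fixed $M$ its kernel is exact with respect to $\partial$.
The kernel vanishes for all but finitely many $M$, so its total complex has a finite filtration with acyclic quotients and is itself acyclic.
Hence $\theta$ induces an isomorphism on total homology.
The homology of its source is $H_\bullet(\cG,\sfZ)\cong H_\bullet(G,\sfZ)$, by Proposition~\ref{prop:bar} and~\eqref{eq:morita}.
The homology of its target is $H^s_\bullet(X,\phi)$.
\end{proof}

\begin{remark}
Concretely, $\theta(c)$ is obtained by cutting the support of $c$ into small pieces and sliding each piece into $\Sigma_{L,M}$ with the formula in Lemma~\ref{lem:slide}.
The result depends on no choice other than the $s/u$-bijective pair, so $\theta$ intertwines the automorphisms induced by the dynamics.
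Moreover, the proof gives $H^s_\bullet(X,\phi)\cong H_\bullet(\cR(X),\sfZ)$ for every Smale space admitting such a pair, whether or not it is non-wandering.
\end{remark}

\begin{thebibliography}{Man79}

\bibitem[CM00]{CM00}
M.~Crainic and I.~Moerdijk, \emph{A homology theory for \'etale groupoids}, J. Reine Angew. Math. \textbf{521} (2000), 25--46.

\bibitem[Lod98]{Lod98}
J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss., vol.~301, Springer, Berlin, 1998.

\bibitem[Ma\~n79]{Man79}
R.~Ma\~n\'e, \emph{Expansive homeomorphisms and topological dimension}, Trans. Amer. Math. Soc. \textbf{252} (1979), 313--319.

\bibitem[Mat12]{Mat12}
H.~Matui, \emph{Homology and topological full groups of \'etale groupoids on totally disconnected spaces}, Proc. Lond. Math. Soc. (3) \textbf{104} (2012), no.~1, 27--56.

\bibitem[Pro20]{Pro20}
V.~Proietti, \emph{A note on homology for Smale spaces}, Groups Geom. Dyn. \textbf{14} (2020), no.~3, 813--836.

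\bibitem[PY22]{PY22}
V.~Proietti and M.~Yamashita, \emph{Homology and $K$-theory of dynamical systems III. Beyond stably disconnected Smale spaces}, arXiv:2207.03118 (2022; version 4, 2024).

\bibitem[PY23]{PY23}
V.~Proietti and M.~Yamashita, \emph{Homology and $K$-theory of dynamical systems II. Smale spaces with totally disconnected transversal}, J. Noncommut. Geom. \textbf{17} (2023), no.~3, 957--998.

\bibitem[Put14]{Put14}
I.~F.~Putnam, \emph{A homology theory for Smale spaces}, Mem. Amer. Math. Soc. \textbf{232} (2014), no.~1094.

\bibitem[PS99]{PS99}
I.~F.~Putnam and J.~Spielberg, \emph{The structure of $C^*$-algebras associated with hyperbolic dynamical systems}, J. Funct. Anal. \textbf{163} (1999), no.~2, 279--299.

\bibitem[Rue04]{Rue04}
D.~Ruelle, \emph{Thermodynamic formalism}, 2nd ed., Cambridge University Press, Cambridge, 2004.

\end{thebibliography}

\end{document}
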